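\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\z{\mathfrak{z}}
\def\m{\mathfrak{m}}
\def\rot{\mathsf{r}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\VV{\mathcal{V}}
\def\XX{\mathcal{X}}
\def\UU{\mathcal{U}}
\def\PV{$(\mathrm{P_V})$}
\begin{document}
\title[Painlev\'e V]{Uniform characterisation of Painlev\'e V asymptotics for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For arbitrary complex parameters we classify the solutions of the fifth Painlev\'e equation and describe each of them near infinity, uniformly in the closed right half plane. The solutions with degenerate monodromy data always form exactly four truncated families. For a general solution, one formula in elliptic integrals and gamma functions locates all large $1$-points in a closed quadrant with error $O(|x|^{-1}\ln^2|x|)$. It joins the elliptic asymptotics to those along the two axes, and it yields the asymptotic number of $1$-points.
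\end{abstract}
\maketitle
\allowdisplaybreaks

\section{Introduction}
The behaviour of the fifth Painlev\'e transcendents at infinity has been determined one direction at a time. Andreev and Kitaev \cite{AK} treated the positive real axis, the papers \cite{S18,AK2} the imaginary axis, and Shimomura \cite{S22} the other rays. Truncated solutions are studied in \cite{An,Co}. In \cite{S25} Shimomura completed these results to a classification for generic parameters.

For $\theta_0,\theta_1,\theta_\infty\in\CC$ the equation is
\begin{multline}\tag{$\mathrm{P_V}$}
y''=\Bigl(\frac1{2y}+\frac1{y-1}\Bigr)(y')^2-\frac{y'}x+(1-\theta_0-\theta_1)\frac yx-\frac{y(y+1)}{2(y-1)}\\
+\frac{(y-1)^2}{8x^2}\Bigl((\theta_0-\theta_1+\theta_\infty)^2y-\frac{(\theta_0-\theta_1-\theta_\infty)^2}y\Bigr).
\end{multline}
Put $a_\pm=\frac12(\theta_0\pm\theta_1+\theta_\infty)$ and define $\z$ by
$xy'=xy-2\z(y-1)^2-(y-1)(a_-y-\theta_0-a_+)$. With a suitable gauge factor $u(x)$, the monodromy of
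\begin{gather}\label{lin}
\frac{d\Xi}{d\xi}=\Bigl(\frac x2\sigma_3+\frac{\mathcal A_0}\xi+\frac{\mathcal A_1}{\xi-1}\Bigr)\Xi,\qquad\sigma_3=\mathrm{diag}(1,-1),\\ \notag
\mathcal A_0=\begin{pmatrix}\z+\frac{\theta_0}2&-u(\z+\theta_0)\\ \z/u&-\z-\frac{\theta_0}2\end{pmatrix},\quad
\mathcal A_1=\begin{pmatrix}-\z-\frac{\theta_0+\theta_\infty}2&uy(\z+a_-)\\-\frac{\z+a_+}{uy}&\z+\frac{\theta_0+\theta_\infty}2\end{pmatrix}
\end{gather}
does not depend on $x$ \cite{JM}. The main theorem of \cite{S25}, Theorem 2.12, assumes
\begin{equation}\label{gen}
\theta_0,\theta_1\notin\ZZ,\qquad\theta_\infty\pm\theta_0\pm\theta_1\notin2\ZZ,
\end{equation}
and gives the asymptotics of every solution in a strip around a fixed ray $\arg x=\phi$, $|\phi|<\pi/2$. Some failures of the second condition are allowed in \cite[Theorem 2.13]{S25}, and the general case is left open there.

We improve this theorem in two respects. First, we remove \eqref{gen} entirely (Theorem \ref{thmA}). Second, we replace the strips by the whole closed half plane (Theorems \ref{thmB}, \ref{thmC} and \ref{thmD}). Thus $x$ may tend to infinity along any path, including the regions beside the axes in which the elliptic function degenerates. As a consequence we count the $1$-points (Corollary \ref{count}).

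The method is to iterate the map that sends a $1$-point to a neighbouring one. Averaging of this kind goes back to Boutroux and to Joshi and Kruskal \cite{JK}. Costin, Costin and Huang \cite{CCH} used a Poincar\'e map with two asymptotically conserved quantities for the tritronqu\'ee solution of Painlev\'e I. Okamoto's space was applied to the asymptotics of \PV\ in \cite{JR}. Here we iterate along a vanishing cycle. The map then stays holomorphic when the elliptic curve degenerates, and its orbits approach the direction of an axis. This produces exact first integrals, which the known formulas on the axes identify with monodromy data.

Section 2 states the results. Section 3 lists the quoted theorems and proves some preliminary facts. Section 4 constructs the first integrals, and Section 5 expresses the monodromy data through them. The theorems are proved in Sections 6 and 7. We write $f\ll g$ for $f=O(|g|)$. Powers and logarithms take principal values.

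\section{Settings and Results}
\subsection{Notation}
Put $\kappa=\theta_\infty$, $\lambda=\theta_0-\theta_1$, $\mu=1-\theta_0-\theta_1$ and $\ell(p)=(1+\kappa)p-\mu$. Eliminating $p$ from
\begin{equation}\label{sys}
q'=\frac p2(1-q^2)+\frac{\kappa q+\lambda}x,\qquad p'=-\frac q2(1-p^2)-\frac{\ell(p)}x
\end{equation}
gives
\begin{equation}\label{qeq}
q''=-\frac{q(q')^2}{1-q^2}-\frac{q'}x+\Bigl(\frac\mu{2x}-\frac q4\Bigr)(1-q^2)+\frac{(\kappa q+\lambda)(\lambda q+\kappa)}{x^2(1-q^2)},
\end{equation}
which is \PV\ for $q=(y+1)/(y-1)$. Let $\VV$ be the set of solutions $P=(q,p)$ of \eqref{sys} in $|\arg x|<\pi$. It is a connected complex surface. Solutions of \PV\ correspond bijectively to its members with $q\not\equiv\pm1$.

For $x>0$ take the solution of \eqref{lin} asymptotic to $\exp(\frac12(x\xi-\theta_\infty\ln\xi)\sigma_3)$ in $|\arg\xi-\pi/2|<\pi$. Let $M^0=(m^0_{kl})$ and $M^1=(m^1_{kl})$ be its monodromy matrices around $0$ and $1$, with the loops of \cite{AK,S25}. Set
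$$X_0=e^{\pi i\theta_\infty/2}m^0_{11},\quad X_1=e^{\pi i\theta_\infty/2}m^1_{11},\quad \m=1-X_0X_1=e^{\pi i\theta_\infty}m^0_{21}m^1_{12}.$$
These functions extend holomorphically to $\VV$ (Lemma \ref{rotlem}). Define $b_k$ $(k\in\ZZ)$ by $b_{k+4}=b_k+1$ and
$$b_0=\frac{\theta_0}2+\frac{\theta_\infty}4,\quad b_1=\frac{\theta_1}2-\frac{\theta_\infty}4,\quad b_2=1-\frac{\theta_0}2+\frac{\theta_\infty}4,\quad b_3=1-\frac{\theta_1}2-\frac{\theta_\infty}4,$$
and write $\Gamma_j(s)=\prod_{k=j}^{j+3}\Gamma(s+b_k)$. Condition \eqref{gen} says that $b_0,\dots,b_3$ are distinct modulo $\ZZ$.

The rotation $\rot(q,p)=(-p,q)$ takes \eqref{sys} to the same system with
\begin{equation}\label{rotpar}
(\kappa,\lambda,\mu)\mapsto(-1-\kappa,-\mu,\lambda),\quad\text{that is,}\quad b_k\mapsto b_{k+1}-\tfrac14 .
\end{equation}
Let $Q=\{|x|\ge2,\ 0\le\arg x\le\pi/2\}$, and for $M>0$ let
$$Q_M=\{|x|\ge2,\ |\arg x-\pi/4|\le\pi/3,\ \min(\re x,\im x)\ge-M\ln|x|\}.$$
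Errors in $q$ are measured in the chordal metric. The estimates therefore apply equally to $y$, and no neighbourhoods of poles are removed.

\subsection{Riemann--Hilbert correspondence for all parameters}
Let $\mathbf n_j=\rot^{-j}(1,1)$. For $j=0,1,2,3$ these are $(1,1)$, $(1,-1)$, $(-1,-1)$, $(-1,1)$. Lemma \ref{trunc} provides truncated solutions $P_j(x;C)$, $C\in\CC$, with
\begin{equation}\label{Pj}
\begin{split}
P_j(x;0)&=\mathbf n_j+O(x^{-1}),\\
P_j(x;C)&=P_j(x;0)+2w\bigl(\rot^{-j}(1,0)+O(|w|+|x|^{-1})\bigr),
\end{split}
\end{equation}
valid when $\re x+\im x$ is large and $w=Cx^{j-4b_j}e^{-x}$ is small. It is known that $(X_0,X_1)$ labels the solutions with $\m\ne0$ bijectively. The remaining ones are as follows.

\begin{thm}\label{thmA}
For every $(\theta_0,\theta_1,\theta_\infty)\in\CC^3$, the map $(j,C)\mapsto P_j(\cdot\,;C)$ is a bijection from $\{0,1,2,3\}\times\CC$ onto $\{P\in\VV\mid\m=0\}$. Hence $\VV$ is in bijection with
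$$\{(X_0,X_1)\in\CC^2\mid X_0X_1\ne1\}\ \sqcup\ (\{0,1,2,3\}\times\CC).$$
For $P_j(\cdot\,;C)$ we have $X_1=1/X_0=e^{-2\pi ib_j}$ and
\begin{equation}\label{Clim}
C=\lim\frac{-4\pi^2}{\m\,\Gamma_j(s)},
\end{equation}
the limit being taken over solutions with $\m\ne0$ that tend to $P_j(\cdot\,;C)$, where $X_1=e^{2\pi is}$ and $s\to-b_j$.

The members with $q\equiv\pm1$ are exactly $P_0(\cdot\,;0)$ and all $P_1(\cdot\,;C)$ if $b_0=b_1$, and $P_2(\cdot\,;0)$ and all $P_3(\cdot\,;C)$ if $b_2=b_3$.
\end{thm}
When $M^0$ or $M^1$ is $\pm I$, a one-parameter family may share the same monodromy matrices \cite[Remark 2.1]{AK}. The limit \eqref{Clim} separates its members.

\subsection{Uniform elliptic asymptotics}
For $m\in D=\CC\setminus[1,\infty)$ put
$$K(m)=\int_0^{\pi/2}\frac{dt}{\sqrt{1-m\sin^2t}},\qquad L(m)=\int_0^mK(t)\,dt,$$
and let $K^*(m)=K(1-m)$, $L^*(m)=L(1-m)$. Jacobi functions are written with the parameter $m=k^2$, and $\mathrm{ns}=1/\mathrm{sn}$. For $N,T>0$ there is a unique pair $(x^\circ,A)$ such that
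\begin{equation}\label{ref}
x^\circ L(A)=4\pi iN,\qquad x^\circ L^*(A)=8\pi T,\qquad\im A>0
\end{equation}
(Lemma \ref{bout}). We call it the \emph{reference point} of $(N,T)$. These are the Boutroux equations, so $A$ is the modulus $A_\phi$ of \cite{S22} for $\phi=\arg x^\circ$.

Suppose that $\m X_1\ne0$. Choose $\nu_0$ and $s$ with $\m=-e^{-2\pi i\nu_0}$ and $X_1=e^{2\pi is}$. For $n\in\ZZ$ and $j\in2\ZZ$ set
\begin{gather*}
\nu_n=\nu_0+n,\quad\tau_j=s+j/4,\quad N=1+|\nu_n|,\quad T=1+|\tau_j|,\\
g_n=\ln\frac{\sqrt{2\pi}\,N^{\nu_n}e^{-N}}{\Gamma(\frac12+\nu_n)},\qquad
h_j=\ln\frac{4\pi^2\,T^{4\tau_j}e^{-4T}}{\Gamma_j(s)} .
\end{gather*}
Call $(n,j)$ \emph{admissible} if $\Gamma(\frac12+\nu_n)$ and $\Gamma_j(s)$ are finite. Let $A=A_{n,j}$ be given by \eqref{ref}.

\begin{thm}\label{thmB}
Let the parameters be arbitrary, $\m X_1\ne0$ and $M>0$. For every sufficiently large $n_0$ the following hold.

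$(1)$ For all but finitely many admissible pairs with $n,j\ge-n_0$ there is a point $x_{n,j}$ with $y=1$, $y'=i^j$ and
\begin{equation}\label{main}
x_{n,j}=8K(A)\Bigl(\tau_j-\frac{g_n}{2\pi i}\Bigr)+4iK^*(A)\Bigl(\nu_n+\frac{h_j}{2\pi i}\Bigr)+O\Bigl(\frac{\ln^2|x_{n,j}|}{|x_{n,j}|}\Bigr),
\end{equation}
uniformly in $(n,j)$. These points are distinct. They include all but finitely many $1$-points of $y$ in $Q_M$.

$(2)$ For each $R>0$, uniformly in $(n,j)$ and $|x-x_{n,j}|\le R$,
$$q(x)=i^j\,\mathrm{ns}\bigl(\tfrac12(x-x_{n,j})\,\big|\,A_{n,j}\bigr)+O(|x|^{-1}\ln^2|x|).$$

$(3)$ Let $x\to\infty$ in $Q$ so that the distance to the nearest $1$-point $x_{n,j}$ tends to infinity. Then $\arg x$ accumulates only at $0$ and $\pi/2$. If $\arg x\to0$, then $q\to0$. If $\arg x\to\pi/2$, then $q-i^j\,\mathrm{sgn}\,\re(x-x_{n,j})\to0$.

In closed subsectors of $0<\arg x<\pi/2$ the errors in $(1)$ and $(2)$ are $O(x^{-1})$.
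\end{thm}
Every sequence tending to infinity in $Q$ has a subsequence covered by (2) or (3). No rate is claimed in (3). By Stirling's formula and $b_0+\dots+b_3=2$ we have $g_n\ll1/N$ and $h_j\ll1/T$, so these corrections matter only beside the axes.

\begin{rem}
In a strip around a ray $0<\phi<\pi/2$ the theorem gives $q=A_\phi^{1/2}\mathrm{sn}(\frac12(x-x_0)|A_\phi)+O(x^{-1})$ with
$x_0=(\pi i)^{-1}(4K\ln X_1-2iK^*\ln\m)$.
For the periods $\Omega_{\mathbf a}=4K$, $\Omega_{\mathbf b}=2iK^*$, the phase printed in \cite[Theorem 2.1]{S25} contains an additional half period $-\Omega_{\mathbf a}-\Omega_{\mathbf b}$. We do not use that theorem. Our value is obtained twice in Section 7, from the real axis and from the imaginary axis, and the two results agree.
\end{rem}

\subsection{Truncated cases and the number of $1$-points}
If $X_1=0$, it is known that $y\to-1$ uniformly in $Q$; see (F4) below. The last case is $\m=0$.

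\begin{thm}\label{thmC}
Let $P=P_j(\cdot\,;C)$, let $q_j$ be the first coordinate of $\mathbf n_j$, and put
$$w_k=Cx^{k-4b_j}e^{-x}\prod_{l=k}^{j-1}(b_l-b_j)\qquad(k\le j).$$
For arbitrary parameters, uniformly as $x\to\infty$ in $Q$,
\begin{equation}\label{kinks}
q(x)=q_j+\sum_{k\in2\ZZ,\ 4\re b_j\le k\le j}\frac{2i^kw_k}{1-w_k}+o(1).
\end{equation}
\end{thm}
The first array of poles of a truncated solution was located in \cite{Co}. Formula \eqref{kinks} accounts for all arrays of $1$-points in $Q$.

\begin{cor}\label{count}
Let $\Lambda$ be the length of the arc $\{A_\phi\mid0\le\phi\le\pi/2\}$. The number of $1$-points of a solution of \PV\ in $Q\cap\{|x|\le r\}$ is
$$\frac{\Lambda}{32\pi}\,r^2+O(r\ln r)$$
if $\m X_1\ne0$. It is $O(r)$ if $\m=0$, and $O(1)$ if $X_1=0$.
\end{cor}

\subsection{Other quadrants}
The next theorem transfers the results to $-\pi/2\le\arg x\le0$.
\begin{thm}\label{thmD}
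The map $P(x)\mapsto\overline{P(\bar x)}$ conjugates the parameters and replaces $(X_0,X_1)$ by $(\overline{X_1},\overline{X_0})$. It replaces the label $(j,C)$ by $(j,\overline{C^-})$, where
$$C^-=C+\frac{2\pi i}{\Gamma(b_{j+1}-b_j)\Gamma(b_{j+2}-b_j)\Gamma(b_{j+3}-b_j)} .$$
\end{thm}
For $j=2$ this Stokes constant agrees with \cite[Example 2.2]{S25}. Moreover $1/y(e^{\pm\pi i}x)$ solves \PV\ with $-\theta_\infty$ in place of $\theta_\infty$, and its monodromy data are given in \cite[Theorem 2.15]{S25}. Since our theorems exclude no solution, they apply in this way to every quadrant of the universal covering.

\section{Basic facts}
\subsection{Quoted results}
We use the following facts about solutions of \PV. They carry no condition on the parameters.

(F1) The map $(X_0,X_1)$ is a bijection from the solutions with $\m\ne0$ onto $\{X_0X_1\ne1\}$ (\cite{AK}, \cite[Proposition 3.1]{S22}, \cite[Theorem 2.10]{S25}).

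(F2) Let $\m=-e^{-2\pi i\nu}$ with $\nu\in i\mathbb R$. As $x\to+\infty$ with $\sin\Theta$ bounded away from $0$ and $\pm1$,
$$q=\frac1{\sin\Theta}+o(1),\qquad e^{i\Theta}=\frac{\sqrt{2\pi}\,(2/i)^\nu}{X_1\Gamma(\frac12+\nu)}\,x^\nu e^{ix/2}.$$
This is due to \cite{AK}. It is \cite[Theorem 2.3\,(2)]{S25} with $\beta_0=\frac12-\nu$ and $\Theta=2\tilde x+\frac\pi2$.

(F3) For $C\ne0$ and $\tau$ outside a finite set, there is a solution with
$$X_1=e^{2\pi i\tau},\qquad\m=-\frac{4\pi^2}{C\,\Gamma_0(\tau)}$$
such that $y=C^{-1}e^xx^{-4\tau}(1+o(1))$ as $\im x\to+\infty$ with $|e^xx^{-4\tau}|$ bounded above and below. This is due to \cite{S18}. It is \cite[Proposition 5.1]{S25} with $\sigma=-4\tau$ and $c=1/C$.

(F4) If $X_1=0$, then $y=-1+O(x^{-1/2})$ in $Q$ (\cite[Corollaries 5.1--5.3]{AK}, \cite[Theorem 2.4]{S25}).

\subsection{The phase space}
We say that $P$ has a \emph{pole of type} $0,1,2,3$ where $(q,p)$ equals $(\infty,1)$, $(1,\infty)$, $(\infty,-1)$, $(-1,\infty)$, respectively. Types are read modulo $4$, and $\rot$ lowers the type by one. Put $\epsilon=1/x$ and
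$$q=1/\alpha,\qquad p=1+2\ell(1)\epsilon\alpha+\alpha^2\beta .$$
Substitution shows that \eqref{sys}, together with $\epsilon'=-\epsilon^2$, is polynomial in $(\alpha,\beta,\epsilon)$, and that $\alpha'=\frac12$ on $\alpha=0$. Glue this chart and its three rotations to the $(q,p,\epsilon)$-space. The result $\XX$ is an open subset of an iterated blow-up of $\PP^1\times\PP^1\times\CC$. Its fibres over $\epsilon\ne0$ are Okamoto's spaces of initial conditions. Every solution continues holomorphically in $\XX$ along all paths in $x\neq0$ \cite{Ok,MMT}, and this identifies $\VV$ with a fibre. The poles of even type $j$ are the points with $y=1$, $y'=i^j$.

The function
$$E=p^2+q^2(1-p^2)+4\epsilon\,(q\ell(p)+\lambda p)$$
is holomorphic at poles of even type. On $\alpha=0$ it equals $1-2\beta$ plus a function of $\epsilon$. So a pole of type $0$ is specified by its position $x$ and its \emph{energy} $E$. The energy of a pole of type $j$ is defined by passing to $\rot^jP$.

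The form $\varpi=x\,dq\wedge dp=-x\,d\alpha\wedge d\beta$ is preserved by \eqref{sys}, and defines a nowhere vanishing form on $\VV$. In the coordinates $(x,E)$ of a pole,
\begin{equation}\label{form}
\varpi=-\tfrac14x\,dx\wedge dE .
\end{equation}

On the fibre $\XX_0=\{\epsilon=0\}$ the system is autonomous, with time $t$, say. The energy $1-(1-q^2)(1-p^2)$ is a first integral. It is a proper map $\XX_0\to\CC$, because a bound on it bounds $q^2(p\mp1)$ for large $q$, and likewise for large $p$. The solution with a pole of type $0$ at $t=0$ and energy $E$ is
\begin{equation}\label{aut}
(q,p)=(\mathrm{ns}(t/2|E),\ \mathrm{dc}(t/2|E)).
\end{equation}
Its periods are $8K(E)$ and $4iK^*(E)$. It is $(\csc\frac t2,\sec\frac t2)$ for $E=0$ and $(\coth\frac t2,1)$ for $E=1$. From $4(q')^2=(1-q^2)(E-q^2)$ and the system itself we see that
\begin{equation}\label{nopole}
\text{if $q$ has no pole, then $E=0$, $q\equiv0$, or $E=1$, $q\equiv\pm1$.}
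\end{equation}

Fix a smooth extension $\tilde E$ of the energy from $\XX_0$ to $\XX$. On compact sets, the energy of a pole is $\tilde E+O(\epsilon)$.

\begin{lem}\label{slow}
For each compact $\mathcal K\subset\XX$ there are a compact $\mathcal K'$ and $\delta>0$ with the following property. If $|x|$ is large, $P(x)\in\mathcal K$ and $|t|\le\delta|x|$, then $P(x+t)\in\mathcal K'$ and $\tilde E(P(x+t))-\tilde E(P(x))\ll|t/x|$.
\end{lem}
\begin{proof}
Let $|\tilde E|\le c$ on $\mathcal K$. Take a relatively compact open neighbourhood $\mathcal O$ of $\XX_0\cap\{|\tilde E|\le c+2\}$. For small $|\epsilon|$ the points of $\mathcal K$ lie in $\mathcal O$, and $|\tilde E|>c+1$ on $\partial\mathcal O$. The derivatives of $\tilde E$ along the flow vanish on $\XX_0$, so they are $O(\epsilon)$ in $\mathcal O$. Hence the solution does not reach $\partial\mathcal O$ for $|t|\le\delta|x|$.
\end{proof}
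Two further facts will be used often. If $x_k\to\infty$ and $P(x_k)$ stays in a compact set, then a subsequence of $P(x_k+t)$ converges, locally uniformly in $t\in\CC$, to an autonomous solution. By transversality, a large pole of bounded energy is \emph{separated} from all other poles of the same solution by a fixed distance.

\subsection{Elliptic integrals}
We have $\re K>0$ in $D$ and $\im K>0$ in the upper half plane $\mathbb H$. So $\im L$ increases upwards and to the right in $\mathbb H$, and it vanishes on $(-\infty,1)$. Thus $L$ preserves each of the two half planes and is univalent in each, since $\re L'>0$. It follows that $L$ is univalent in $D$. Legendre's relation reads
\begin{equation}\label{leg}
KL^*+K^*L=\pi .
\end{equation}
The function $K^*+\pi^{-1}K\ln m$ is holomorphic in $D$ with value $\ln4$ at $0$, and $L(1)=2$. Integration gives
\begin{equation}\label{Hdef}
L^*=H(L)+\frac L\pi\Bigl(\ln\frac L{8\pi}-1\Bigr),\qquad H(z)=2+O(z^2),
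\end{equation}
with $H$ holomorphic in $L(D)$.

\begin{lem}\label{bout}
Equations \eqref{ref} have a unique solution. The map $(N,T)\mapsto x^\circ$ is homogeneous of degree one, and extends to a continuous surjection between closed first quadrants. We have
\begin{gather*}
x^\circ=8KT+4iK^*N,\qquad dx^\circ=8K\,dT+4iK^*dN,\\
|x^\circ|\asymp N+T,\quad|A|\asymp N/(N+T),\quad|1-A|\asymp T/(N+T).
\end{gather*}
Moreover $\arg x^\circ\to0$ as $A\to0$, and $\arg x^\circ\to\pi/2$ as $A\to1$.
\end{lem}
\begin{proof}
Let $\varrho=L/L^*$, so that $\varrho'=\pi/(L^*)^2$. On the boundary of $\mathbb H$, $\varrho$ is positive on $(0,1)$ and has negative imaginary part on $(-\infty,0)\cup(1,\infty)$. Also $\varrho(\infty)=-i$, since $L(m)\sim-\sqrt{-m}\ln|m|$. Hence $\varrho:\mathbb H\cap\varrho^{-1}(\mathbb H)\to\mathbb H$ is proper and unramified, and so is a trivial covering. The only zero and pole of $\varrho$ are at $0$ and $1$, and $\varrho'(0)=\pi/4$. Therefore there is exactly one sheet.

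Put $A=\varrho^{-1}(iN/2T)$ and $x^\circ=8\pi T/L^*(A)$. This point is in the open first quadrant because $\im L(A)>0>\im L^*(A)$. The two identities follow from \eqref{leg}. The estimates and limits follow from $L(m)\sim\pi m/2$ and $L(1)=2$. Surjectivity follows by continuity.
\end{proof}
In particular $K(A),K^*(A)\ll\ln|x^\circ|$ for $N,T\ge1$, and a bounded change of $(N,T)$ moves $x^\circ$ by $O(\ln|x^\circ|)$.

\subsection{Truncated solutions}
The next lemma is classical (cf.\ \cite{An,CC,Co}). We include a proof to show that no parameters are excluded.
\begin{lem}\label{trunc}
There are $R,r_0>0$ and holomorphic $\CC^2$-valued functions $v_k$ on $\Omega=\{\re x+\im x>R\}$ with
$$v_0=(1,1)+O(x^{-1}),\quad v_1=(2,0)+O(x^{-1}),\quad\textstyle\sum r_0^k\sup|v_k|<\infty,$$
such that $P_0(x;C)=\sum_{k\ge0}v_k(x)w^k$, $w=Cx^{-4b_0}e^{-x}$, solves \eqref{sys} where $|w|<r_0$.
\end{lem}
\begin{proof}
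For real $a$ with $|a|\ge1$, solve $v'-av=f$ by integrating along the half line of direction $(1-i)\,\mathrm{sgn}\,a$. This operator has norm $O(1/|a|)$ for each of the norms $\sup_\Omega|x^lv|$, $l=0,1,2$. The linear part of \eqref{sys} at $(1,1)$ is $\mathrm{diag}(-1,1)$. For large $R$, contraction therefore gives a solution $v_0=(1,1)+(\kappa+\lambda,\ell(1))/x+O(x^{-2})$. The Jacobian matrix along it is
$$J=\begin{pmatrix}-1-4b_0/x+O(x^{-2})&O(x^{-1})\\O(x^{-1})&1+O(x^{-1})\end{pmatrix}.$$
We must solve $v_k'-k(1+4b_0/x)v_k-Jv_k=f_k$, where $f_1=0$ and $f_k$ collects the quadratic and cubic terms in $v_1,\dots,v_{k-1}$. For $k=1$ use contraction in the class $(2,0)+O(x^{-1})$, integrating the first component from infinity in the direction $1+i$. For $k\ge2$ we get $\sup|v_k|\le c\sup|f_k|$ with $c$ independent of $k$. The series is then majorised by the solution of $V=c'(w+V^2+V^3)$.
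\end{proof}
We define $P_j$ by requiring $\rot^jP_j$ to be the family $P_0$ of the rotated system. Then \eqref{rotpar} gives \eqref{Pj}.

\section{The return map and its first integrals}
We treat two cases together:
$$\text{\emph{rows}: } m=E,\ \omega=8;\qquad\text{\emph{columns}: } m=1-E,\ \omega=4i .$$
For all $m\in D$, including $m=0$, the number $\omega K(m)$ is a period of \eqref{aut}. Let $m$ lie in a compact subset of $D$ and let $|x|$ be large. By the implicit function theorem, the solution with a pole $(x,m)$ of type $0$ has another such pole $F(x,m)=(x_1,m_1)$ near $(x+\omega K(m),m)$. Both $x_1-x$ and $m_1$ are holomorphic in $(1/x,m)$. Put
\begin{equation}\label{Wdef}
\zeta=xL(m),\qquad W=xH(\zeta/x)-\frac\zeta\pi\ln x=2x-\frac\zeta\pi\ln x+O(\zeta^2/x).
\end{equation}
For $m\ne0$, \eqref{Hdef} gives $W=\zeta^*-\frac\zeta\pi(\ln\frac\zeta{8\pi}-1)$, where $\zeta^*=xL^*(m)$.

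\begin{lem}\label{step}
Uniformly for $m$ in compact subsets of $D$,
$$\zeta\circ F=\zeta+O(x^{-2}),\qquad W\circ F=W+\pi\omega+O(x^{-2}\ln x).$$
\end{lem}
\begin{proof}
By the maximum principle in $m$ we may keep $m$ away from $0$. From \eqref{sys},
\begin{align*}
p''&=\frac{p^3}2-\frac{1+E}4p-\frac1x\Bigl(p'+\frac\lambda2(1-3p^2)\Bigr)+\frac{(1+\kappa)\ell(p)}{x^2},\\
E'&=\frac2x(p^2-E)+\frac{4\lambda p}{x^2}.
\end{align*}
At a pole of type $0$ we have $p=1$ and $p'=\ell(1)/x$. Start from such a pole $x$ of energy $E_0$. Along a path in $t$ avoiding the poles of $p_0=\mathrm{dc}(t/2|E_0)$, expand
$$p(x+t)=p_0+p_1/x+\cdots,\qquad E(x+t)=E_0+E_1/x+E_2/x^2+\cdots.$$
Then $p_1(0)=0$, $p_1'(0)=\ell(1)$, and
\begin{align*}
E_1'&=2(p_0^2-E_0),\\
p_1''&=\bigl(\tfrac32p_0^2-\tfrac14(1+E_0)\bigr)p_1-p_0'-\tfrac14E_1p_0-\tfrac\lambda2(1-3p_0^2),\\
E_2'&=4p_0p_1-2E_1-2t(p_0^2-E_0)+4\lambda p_0 .
\end{align*}
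The complete integrals of the second kind give $E_1(8K)=-8L(E_0)$ and $E_1(4iK^*)=4iL^*(E_0)$. So $m_1=m-\omega L(m)/x+O(x^{-2})$ in both cases. With \eqref{leg} and a local branch of $L^*$ we obtain
\begin{equation}\label{ff}
\zeta\circ F-\zeta=\frac{f(m)}x+O(x^{-2}),\quad\zeta^*\circ F-\zeta^*=\pi\omega+\frac{f^*(m)}x+O(x^{-2}).
\end{equation}
It remains to prove $f=f^*=0$.

We first show that $f$ and $f^*$ do not depend on $(\kappa,\lambda,\mu)$. The function $E_1$ does not. Using $4(p_0')^2=(1-p_0^2)(E_0-p_0^2)$, one checks that the part of $p_1$ depending on the parameters is
$$\frac{4\ell(1)p_0'-2\lambda(1-p_0^2)}{1-E_0}.$$
This part is periodic, so its derivative after a period is again $\ell(1)$. It therefore drops out of the return condition $p'=\ell(1)/x_1$, which determines the $x^{-1}$ term of $x_1$ because $p_0''(0)=(1-E_0)/4\ne0$. The part of $E_2'$ depending on the parameters is
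$16(\ell(1)p_0p_0'+\lambda p_0'')/(1-E_0)$, whose integral over a period vanishes. Thus $x_1$ modulo $O(x^{-2})$ and $m_1$ modulo $O(x^{-3})$ are independent of the parameters, and so are $f$ and $f^*$.

We may now take $\lambda=0$. Then $(x,q,p)\mapsto(-x,-q,p)$ preserves \eqref{sys}, the function $E$ and the poles of type $0$. Hence $F(-x_1,m_1)=(-x,m)$. Since $\zeta$ and $\zeta^*$ are odd in $x$, their increments in this step are the same as in the step from $(x,m)$. Now \eqref{ff} gives $f=-f$ and $f^*=-f^*$.
\end{proof}

Fix $B\ge2$. Consider the reference points with $N\le BT$ and $m^\circ=A$ for rows, and those with $T\le BN$ and $m^\circ=1-A$ for columns. The closure of the set of pairs $(\arg x^\circ,m^\circ)$ is a compact arc $\gamma\subset\mathbb R\times D$ with the endpoint $(\arg\omega,0)$.

\begin{prop}\label{fatou}
There are a connected open neighbourhood $U$ of $\gamma$ and $R_0>0$ such that all iterates $(x_k,m_k)=F^k(x,m)$, $k\ge0$, are defined on
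$\UU=\{|x|>R_0,\ (\arg x,m)\in U\}$, and $m_k\to0$. The limits
$$Z=\lim\zeta\circ F^k,\qquad\Sigma=\lim(W\circ F^k-\pi\omega k)$$
are holomorphic on $\UU$, and
\begin{gather}\label{ZS}
Z=\zeta+O(x^{-1}),\qquad\Sigma=W+O(x^{-1}\ln x),\\ \label{orbit}
2x_k-\frac Z\pi\ln x_k=\pi\omega k+\Sigma+o(1)\qquad(k\to\infty).
\end{gather}
The form $dZ\wedge d\Sigma$ is a nonzero constant multiple of $\varpi$. Two points of $\UU$ that lie on the same solution and have the same $(Z,\Sigma)$ coincide.
\end{prop}
\begin{proof}
For small $\delta$ and large $R_1$, the region
$$|\arg(x/\omega)|\le\pi/4,\qquad|\zeta|\le\delta|x|,\qquad|x|\ge R_1$$
is mapped into itself. Indeed, $x_1-x$ is close to $\pi\omega/2$ there. So $x_1$ stays in the sector and $|x_1|\ge|x|+1$, while $\zeta$ changes by $O(x^{-2})$.

Consider the flow $dx/dt=\omega K(m)$, $d\zeta/dt=0$. By Lemma \ref{bout} it moves the reference point of $(N,T)$ to that of $(N,T+t)$ for rows, and to that of $(N+t,T)$ for columns. By homogeneity and compactness, it carries every point with $(\arg x,m)$ near $\gamma$ into the interior of the above sector and of $|\zeta|\le\delta|x|$ at time $t_0|x|$, with $t_0$ fixed. After dividing $x$, $\zeta$ and $t$ by the initial value of $|x|$, the iteration of $F$ is Euler's scheme for this flow, with step $1/|x|$ and local error $O(x^{-2})$. It follows the flow up to time $t_0$ with error $O(x^{-1})$. Hence it enters the invariant region.

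Consequently $m_k$ stays in a compact subset of $D$, and $|x_k|\gg|x|+k$. Summing the errors in Lemma \ref{step} gives the limits and \eqref{ZS}. Then \eqref{Wdef} gives $m_k\to0$ and \eqref{orbit}.

By \eqref{leg}, $d\zeta\wedge dW=-\pi x\,dx\wedge dm$. By \eqref{form} this is a constant multiple of $\varpi$, and so it is invariant under $F$. The assertion on $dZ\wedge d\Sigma$ follows in the limit.

For two points as in the last assertion, \eqref{orbit} gives $x_k-x_k'\to0$. By separation, $x_k=x_k'$ for large $k$. If $x_{k+1}=x'_{k+1}$, then $m_k-m_k'$ and $x_k-x_k'$ are $O(1/x_k)$, so $x_k=x_k'$ as well.
\end{proof}

\begin{lem}\label{invert}
Let $N,T\ge1$ with $N+T$ large, and let $\nu=N+O(1)$, $\tau=T+O(1)$. If $N\le BT$, the domain $\UU$ for rows contains a point with
\begin{equation}\label{rowval}
Z=4\pi i\nu,\qquad\tfrac i4\Sigma=2\pi i\tau+\nu\ln(iN/2)-N .
\end{equation}
If $T\le BN$, the domain $\UU$ for columns contains a point with
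\begin{equation}\label{colval}
Z=8\pi\tau,\qquad\tfrac12\Sigma=2\pi i\nu-4\tau\ln T+4T .
\end{equation}
In either case $(Z,\Sigma)$ is locally biholomorphic at that point, and
$$x=8K(A)\tau+4iK^*(A)\nu+O(x^{-1}\ln^2x),\qquad E=A+O(x^{-1}\ln x).$$
\end{lem}
\begin{proof}
Regard $W$ as a function of $(x,\zeta)$. By \eqref{leg}, its Taylor polynomial of degree one at the reference point $(x^\circ,\zeta^\circ)$ is
$$W^\circ=\frac{\pi x-K^*(m^\circ)\zeta}{K(m^\circ)}-\frac\zeta\pi\ln\frac{\zeta^\circ}{8\pi}+\frac{\zeta^\circ}\pi .$$
Here $|\partial_xW^\circ|\asymp1$ and $\partial_\zeta W^\circ\ll\ln|x^\circ|$. The required values of $(Z,\Sigma)$ are the values of $(\zeta,W^\circ)$ at the point where $x=8K(A)\tau+4iK^*(A)\nu$ and $\zeta=4\pi i\nu$, respectively $\zeta=8\pi\tau$.

Take the unit bidisc about this point in the coordinates $(\zeta,W^\circ)$. On it $\zeta-\zeta^\circ\ll1$ and $x-x^\circ\ll\ln|x^\circ|$. Hence $m-m^\circ\ll x^{-1}\ln x$, and the bidisc lies in $\UU$. The second derivatives of $W$ are $O(x^{-1})$ by \eqref{Wdef}. So \eqref{ZS} gives $(Z,\Sigma)=(\zeta,W^\circ)+(O(x^{-1}),O(x^{-1}\ln^2x))$ there. Cauchy's estimates and the contraction principle complete the proof.
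\end{proof}

\section{Derivation of the monodromy data}
We call a forward orbit starting in $\UU$ a \emph{row} or a \emph{column} of the corresponding solution. By \eqref{orbit},
\begin{equation}\label{inv}
\begin{aligned}
&\text{in a row:}&e^{ix_k/2}x_k^\nu&\to c,&\nu&=Z/4\pi i,&c&=e^{i\Sigma/4},\\
&\text{in a column:}&e^{x_k}x_k^{-4\tau}&\to C,&\tau&=Z/8\pi,&C&=e^{\Sigma/2}.
\end{aligned}
\end{equation}
These limit relations determine the \emph{invariants} $(\nu,c)$ and $(\tau,C)$, because $k^a$ has a finite nonzero limit only for $a=0$. A row or column of type $j$ of $P$ is one of $\rot^jP$.

Rows and columns can be recognised as follows. Suppose that $x_{k+1}-x_k\to\pi\omega/2$ and that $P(x_k+t)$ tends to \eqref{aut} with $m=0$. Then there are poles $x_k+o(1)$, which eventually lie in $\UU$. By separation, $F$ maps each of them to the next.

\begin{prop}\label{mono}
A solution with a row of invariants $(\nu,c)$ has
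\begin{equation}\label{rowmon}
\m=-e^{-2\pi i\nu},\quad X_1=\frac{\sqrt{2\pi}\,(2/i)^\nu c}{\Gamma(\frac12+\nu)},\quad X_0=\frac{\sqrt{2\pi}\,(2i)^{-\nu}}{c\,\Gamma(\frac12-\nu)} .
\end{equation}
A solution with a column of invariants $(\tau,C)$ has
\begin{equation}\label{colmon0}
X_1=e^{2\pi i\tau},\qquad\m\,C=-4\pi^2/\Gamma_0(\tau).
\end{equation}
\end{prop}
\begin{proof}
Both sides of each identity are holomorphic on the connected set $\UU$. So the points where the identities hold form an analytic subset $Y\subset\UU$.

Take a solution with $\m<0$, and define $x_k$ by $\Theta(x_k)=2\pi k$ in (F2). Then $\im x_k$ converges. On a suitable real interval of $t$, $q(\re x_k+t)$ converges uniformly to a function omitting $\pm1$ and $\infty$. By \eqref{qeq}, $\psi=\arcsin q$ satisfies $\psi''+\psi'/x=O(1)$ there. Thus $\psi'$ and $\psi''$ are bounded, and $q'$ and $p$ converge too. It follows that $P(x_k+t)\to(\csc\frac t2,\sec\frac t2)$. So the solution has a row, and comparison of (F2) with \eqref{inv} proves \eqref{rowmon} for this row.

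By (F1), the image of $Y$ under $(X_0,X_1)$ therefore contains the real three-dimensional set $\{X_0X_1>1\}$. A proper analytic subset has Hausdorff dimension at most two. Hence $Y=\UU$.

Likewise, the solution in (F3) satisfies $P(x_k+t)\to(\coth\frac t2,1)$ at the points where $e^{x}x^{-4\tau}=C$. It thus has a column for which \eqref{colmon0} holds. The image of $Y$ under $(X_1,\m)$ contains an open set, and again $Y=\UU$.
\end{proof}

\begin{lem}\label{rotlem}
The functions $X_0$, $X_1$ and $\m^{-1}\prod_{k=0}^3(X_1-e^{-2\pi ib_k})$ are holomorphic on $\VV$. The rotation $\rot$ replaces $(X_0,X_1)$ by $(-iX_0,iX_1)$. If $q\equiv\pm1$, then $\m=0$.
\end{lem}
\begin{proof}
Where $q\not\equiv\pm1$, gauge invariant polynomials in $M^0$ and $M^1$ are holomorphic. The traces $2\cos\pi\theta_0$, $2\cos\pi\theta_1$ and the unit determinants give
$$\prod_\pm(m^0_{11}-e^{\pm\pi i\theta_0})(m^1_{11}-e^{\pm\pi i\theta_1})=m^0_{21}m^1_{12}\cdot m^0_{12}m^1_{21}.$$
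Substituting $X_0=(1-\m)/X_1$ shows that the third function is holomorphic there.

If $P$ has a row $x_k$, then by \eqref{aut} $\rot P$ has the row $x_k+\pi+o(1)$, with invariants $(\nu,ic)$. So the rotation law holds on an open set, by \eqref{rowmon}. By analytic continuation it holds wherever $q\not\equiv\pm1$ and $p\not\equiv\pm1$. We use it, with \eqref{rotpar}, to extend the three functions to the set $p\not\equiv\pm1$. At most four points of $\VV$ remain, and Hartogs' theorem applies to them.

Finally let $q\equiv\pm1$, and approximate $P$ by solutions of \PV. The bijection (F1) is holomorphic, hence biholomorphic. If $\m(P)\ne0$, the approximating solutions would therefore converge to a solution of \PV, which is false.
\end{proof}
For a column of type $j$ with invariants $(s+j/4,C)$, formulas \eqref{colmon0} and \eqref{rotpar} now give
\begin{equation}\label{colmon}
X_1=e^{2\pi is},\qquad\m\,C=-4\pi^2/\Gamma_j(s).
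\end{equation}

\section{Proofs of Theorems \ref{thmA} and \ref{thmD}}
Near a solution $P_*$ with $X_1\ne0$ choose a holomorphic $s$ with $X_1=e^{2\pi is}$. Define meromorphic functions $C_j=-4\pi^2/(\m\,\Gamma_j(s))$, $j\in\ZZ$. They satisfy
\begin{equation}\label{rec}
C_j=(s+b_j)\,C_{j+1}.
\end{equation}

\begin{lem}\label{columns}
$(1)$ For $j\in\ZZ$, $s\in\CC$ and $C\ne0$, exactly one solution $\Phi_j(s,C)$ has a column of type $j$ with invariants $(s+j/4,C)$.

$(2)$ Each $C_j$ is a holomorphic map to $\PP^1$. For $C\ne0,\infty$, we have $C_j(P_*)=C$ if and only if $P_*=\Phi_j(s(P_*),C)$.
\end{lem}
\begin{proof}
Apply \eqref{colval} to the rotated system with $T=1$, a large integer $N$, $\tau=s+j/4$ and $\nu=N+(\ln C-4)/2\pi i$. We obtain a holomorphic family $\Phi(s',C')$, defined near $(s,C)$, of solutions with a column of type $j$ and invariants $(s'+j/4,C')$.

Suppose that $P^{(l)}\to P_*$, with $\m(P^{(l)})\ne0$ and $(s,C_j)(P^{(l)})\to(s,C)$. By \eqref{colmon} and (F1), $P^{(l)}=\Phi(s(P^{(l)}),C_j(P^{(l)}))$. Hence $P_*=\Phi(s,C)$.

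Conversely, let $P_*$ have a column with the given invariants. Nearby solutions have columns with nearby invariants. By \eqref{colmon}, $C_j$ is then holomorphic at $P_*$ with value $C$. Since $\{\m\ne0\}$ is dense, the preceding paragraph gives $P_*=\Phi(s,C)$. This proves (1).

If $P_*$ were a point of indeterminacy of $C_j$, every $C\ne0$ would occur as a limit of the above kind. Then $P_*$ would have uncountably many columns, whereas its poles are countable. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Let $\m(P_*)=0$, so that $X_1\ne0$. For large $j$, $\Gamma_j(s)$ is finite and $C_j(P_*)=\infty$. For large $-j$, the formula
$$C_j=-\frac4{\pi^2\m}\prod_{k=j}^{j+3}\sin\pi(s+b_k)\,\Gamma(1-s-b_k)$$
and Lemma \ref{rotlem} show that $C_j(P_*)$ is finite. By \eqref{rec} there is a unique $j$ such that $C_k(P_*)$ is finite exactly for $k\le j$. Then $s+b_j=C_j/C_{j+1}=0$ at $P_*$. Adding an integer to $s$, we arrange that $0\le j\le3$. We call $(j,C_j(P_*))$ the label of $P_*$.

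\emph{A label belongs to at most one solution.} If $C\ne0$, the solution is $\Phi_j(-b_j,C)$ by Lemma \ref{columns}. If $C=0$, the map $\Psi=(C_j,1/C_{j+1})$ is holomorphic near $P_*$ and vanishes there. By \eqref{rec},
$$dC_j\wedge d(1/C_{j+1})=d\ln C_j\wedge ds .$$
On the dense set $C_j\ne0$, this is a fixed nonzero multiple of $\varpi$, by Lemma \ref{columns} and Proposition \ref{fatou}. So $\Psi$ is locally biholomorphic at $P_*$. Suppose that two solutions had the label $(j,0)$. Then disjoint neighbourhoods of them would contain solutions with the same value of $\Psi$ and with $C_j\ne0$. These would have the same $(s,C_j)$, contrary to Lemma \ref{columns}.

\emph{The label of $P_j(\cdot\,;C)$ is $(j,C)$.} By rotation we may take $j=0$. Let $C\ne0$, and let $x_k\to i\infty$ be the successive points where $w=1$. By Lemma \ref{trunc}, every limit of $P_0(x_k+t;C)$ is an autonomous solution of the form $(1,1)+(2,0)e^{-t}+O(e^{-2t})$ as $\re t\to+\infty$. Its energy is $1$, so it is $(\coth\frac t2,1)$. Thus $P_0(\cdot\,;C)$ has a column with invariants $(-b_0,C)$. By \eqref{colmon} and \eqref{rec}, $\m=0$, $C_0=C$ and $C_1=\infty$. The case $C=0$ follows by continuity. This proves the bijection and \eqref{Clim}.

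\emph{The solutions with $q\equiv\pm1$.} The case $q\equiv1$ occurs exactly when $\kappa+\lambda=0$, that is, $b_0=b_1$. Then $p$ solves a Riccati equation, and these solutions form a projective line in $\VV$. They have $\m=0$ and no pole of type $0$. So they are among $P_0(\cdot\,;0)$ and the $P_1(\cdot\,;C)$. On this line $C_1$ is an injective holomorphic map to $\PP^1$, and hence is onto. The case $q\equiv-1$ follows by applying $\rot^2$. \qed

\subsection{Proof of Theorem \ref{thmD}}
Conjugation replaces the invariants $(\nu,c)$ of a row by $(-\bar\nu,1/\bar c)$. The first assertion follows from \eqref{rowmon} and analytic continuation.

The conjugate of $P_j(\cdot\,;C)$ has $\m=0$ and tends to $\mathbf n_j$ along the positive axis. So it belongs to the $j$-th family. For neighbouring solutions write $X_0=e^{-2\pi is^-}$, where $s^-=s+\m/2\pi i+O(\m^2)$. By \eqref{Clim},
$$C^--C=\lim\frac{-4\pi^2}\m\Bigl(\frac1{\Gamma_j(s^-)}-\frac1{\Gamma_j(s)}\Bigr)=2\pi i\,(1/\Gamma_j)'(-b_j),$$
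which is the stated value. \qed

\section{Proofs of the uniform asymptotics}
\subsection{Proof of Theorem \ref{thmB}}
\emph{Existence.} Take $B=2$. If $N\le2T$, apply \eqref{rowval} to the $j$ times rotated system, with $(\nu,\tau)=(\nu_n,\tau_j-g_n/2\pi i)$. If $T\le2N$, apply \eqref{colval} with $(\nu,\tau)=(\nu_n+h_j/2\pi i,\tau_j)$. By Proposition \ref{mono} and the definitions of $g_n$ and $h_j$, in both cases the solution obtained has
$$(X_1,\m)=(e^{2\pi i\tau_j},-e^{-2\pi i\nu_n}).$$
By Lemma \ref{rotlem} and (F1), it is $\rot^jP$. So $P$ has a pole $x_{n,j}$ of type $j$ and energy $A_{n,j}+O(x^{-1}\ln x)$. The term of \eqref{main} not supplied by Lemma \ref{invert} is a multiple of $K^*h_j$ in the first case and of $Kg_n$ in the second. It is $O(x^{-1}\ln x)$, so \eqref{main} holds. Assertion (2) follows from \eqref{aut} by smooth dependence on initial data.

When both constructions apply, they give the same pole by separation. If $x_{n,j}=x_{n',j'}$, the two moduli differ by $o(1)$. Then one construction applies to both pairs, and the values of $(Z,\Sigma)$ show that the pairs are equal.

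\emph{Completeness.} Let $x\in Q_M$ be a large $1$-point. By Lemma \ref{bout}, it is within $O(\ln|x|)$ of the reference point of an admissible pair with $n,j\ge0$, and hence of the pole $x_{n,j}$. By Lemma \ref{slow}, its energy is $A_{n,j}+O(x^{-1}\ln x)$.

Suppose that $N\le T$. Then the pole $x$ lies in the domain $\UU$ for rows. By \eqref{rowmon} and Lemma \ref{rotlem}, its $(Z,\Sigma)$ are the values assigned by \eqref{rowval} to some pair $(n',j')$, where $\Gamma(\frac12+\nu_{n'})$ is finite and $j'$ is congruent to the type of $x$. By \eqref{ZS}, $\nu_{n'}=N+O(\ln|x|)$.

If $n'<0$, then $|n'|\ll\ln|x|$, and \eqref{Wdef} gives $c=e^{ix/2}x^{\nu_{n'}}(1+o(1))$. Since $1/\Gamma(\frac12+\nu_{n'})\ll|n'|^{|n'|}$ and $\im x\ge-M\ln|x|$, formula \eqref{rowmon} yields
$$|X_1|\ll|x|^{\re\nu_0+M/2}\,(|n'|/|x|)^{|n'|}.$$
Thus $n'$ is bounded below. Now \eqref{ZS} and \eqref{rowval} give $\tau_{j'}=T+O(\ln^2|x|)$. So $(n',j')$ is admissible, and $x_{n',j'}$ was constructed by rows. By the last assertion of Proposition \ref{fatou}, $x=x_{n',j'}$.

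For $T\le N$ we use columns in the same way. Now $\tau_{j'}=T+O(\ln|x|)$. If $j'<0$, then $|j'|\ll\ln|x|$, and $C_{j'}\ll|j'|^{|j'|}$ by \eqref{rec}. Therefore
\begin{equation}\label{excl}
1+o(1)=C_{j'}x^{4s+j'}e^{-x}\ll|x|^{4\re s+M}(|j'|/|x|)^{|j'|},
\end{equation}
and $j'$ is bounded below. Then $\nu_{n'}=N+O(\ln^2|x|)$, and $x=x_{n',j'}$ as before.

\emph{Assertion $(3)$.} By Lemma \ref{slow}, $P(x)$ stays in a compact set as $x\to\infty$ in $Q_M$. Its energy is within $o(1)$ of the modulus of a reference point at distance $O(\ln|x|)$. If the distance to the $1$-points tends to infinity, every limit of $P(x+t)$ is as in \eqref{nopole}. So either $\arg x\to0$ and $q\to0$, or $\arg x\to\pi/2$ and $q^2\to1$, along subsequences.

In the second case, move from $x$ along the segment towards the nearest $1$-point $x_{n,j}$, and stop at a large fixed distance $R$ from it. All $1$-points stay at distance at least $R$. So $q^2$ stays near $1$, and the sign does not change. At the endpoint $x_{n,j}+t$ we have $q=i^j\coth\frac t2+o(1)$. Also $|\im t|\le\pi+o(1)$, because $x_{n,j}\pm2\pi i+o(1)$ are $1$-points. This determines the sign.

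\emph{Closed subsectors.} Here $1/B\le N/T\le B$ for some $B$, and both constructions apply with this $B$. By \eqref{ZS}, at the pole we have $xL(E)=4\pi i\nu_n+O(x^{-1})$ and $xL^*(E)=8\pi\tau_j+O(x^{-1})$. Thus $E=A+O(x^{-1})$. By \eqref{leg}, $K(A)L^*(E)+K^*(A)L(E)=\pi+O((E-A)^2)$. Hence $x_{n,j}=8K(A)\tau_j+4iK^*(A)\nu_n+O(x^{-1})$, while $g_n,h_j\ll x^{-1}$. \qed

\subsection{Proof of Theorem \ref{thmC}}
Take $s=-b_j$. By \eqref{rec}, $w_k=C_kx^{4s+k}e^{-x}$. For large $M'$, \eqref{Pj} gives $P=\mathbf n_j+O(x^{-1})$ in $Q_1\cap\{\re x\ge M'\ln|x|\}$, and \eqref{kinks} holds there.

In the rest of $Q_1$ the energy is $1+O(x^{-1}\ln x)$ by Lemma \ref{slow}. So every large pole there starts a column. By \eqref{colmon} and Lemma \ref{columns}, its invariants are $(s+k/4,C_k)$ for some $k\le j$. Here $k\ll\ln|x|$, and $k$ is bounded below by \eqref{excl}. Conversely, each $k\le j$ with $C_k\ne0$ gives a column. Hence the large $1$-points in $Q_1$ are, up to $o(1)$, the roots of $w_k=1$ for even $k\le j$.

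At bounded distance from such a root, $q=i^k(1+w_k)/(1-w_k)+o(1)$ by \eqref{aut}. Far from these roots $q^2\to1$ by \eqref{nopole}, and the sign is constant along horizontal segments.

The right side of \eqref{kinks} behaves in the same way. Indeed, $w_{k-2}\ll x^{-2}w_k$, so at most one term is in transition at any point. Each term with large $w_k$ contributes $-2i^k$ and changes the value $i^k$ to $i^{k-2}$. The terms with $k<4\re b_j$ tend to zero in $Q$. \qed

\subsection{Proof of Corollary \ref{count}}
Let $\m X_1\ne0$. By \eqref{ref} and \eqref{leg},
$$32\pi i\,(T\,dN-N\,dT)=(x^\circ)^2\,dA .$$
So the star-shaped region $\{(N,T)\mid|x^\circ|\le r\}$ has area $\Lambda r^2/64\pi$. Its boundary is rectifiable by Lemma \ref{bout}. The points $(N,T)$ are at bounded distance from the lattice points $(n,j/4)$, $j$ even, which have density $2$. Hence there are $\Lambda r^2/32\pi+O(r)$ admissible pairs with $n,j\ge-n_0$ and $|x^\circ|\le r$.

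We have $x_{n,j}-x^\circ\ll\ln r$. By separation, only $O(r\ln r)$ of these poles lie within $O(\ln r)$ of the boundary of $Q\cap\{|x|\le r\}$. Theorem \ref{thmB}\,(1) now gives the first assertion. The other two follow from the proof of Theorem \ref{thmC} and from (F4). \qed

\end{document}
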